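# ASYMPTOTIC STABILITY OF THE CONSTRAINTS FOR THE DAMPED EINSTEIN EQUATIONS NEAR MINKOWSKI SPACE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We consider the vacuum Einstein equations in harmonic gauge in $3+1$ dimensions, with the constant constraint damping of Gundlach, Calabrese, Hinder and Martín-García. For parameters $\kappa>0$ and $-1<\rho<0$, we show that small asymptotically flat data with a localized violation of the constraints generate global solutions. The metric converges to the Minkowski metric, and the constraints decay in $L^2$ at the sharp rate $t^{-3/4}$. This gives a hyperbolic extension of the Einstein equations whose constraint surface is a local attractor for the full nonlinear evolution, as sought by Brodbeck, Frittelli, Hübner and Reula. The proof combines a conservative-dissipative splitting of the constraints, a normal form, and vector field estimates.

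## 1. Introduction

This paper deals with the Cauchy problem for the damped Einstein equations

$$R_{ab}-D_{(a}C_{b)}+\frac\kappa2\Big(n_aC_b+n_bC_a-(1+\rho)g_{ab}\,n^cC_c\Big)=0 \tag{1.1}$$

on $[1,\infty)\times\mathbb R^3$, with $(g,\partial_tg)$ prescribed at $t=1$. Here $g$ is a Lorentzian metric, $D$ is its connection, $n$ is the future unit normal to the slices, $\kappa$ and $\rho$ are constants, and

$$C_a=g^{bc}\partial_bg_{ca}-\tfrac12g^{bc}\partial_ag_{bc}. \tag{1.2}$$

System (1.1) consists of ten quasilinear wave equations, so it is locally solvable for arbitrary data near the Minkowski metric $m$. The *constraint surface* $\{C=\partial_tC=0\}$ is invariant. It encodes the harmonic gauge together with the Hamiltonian and momentum constraints, and on it (1.1) reduces to $R_{ab}=0$.

Computed solutions never lie exactly on this surface. For this reason Brodbeck, Frittelli, Hübner and Reula [4] looked for a hyperbolic extension of the Einstein equations with an attracting constraint surface, meaning that small violations decay. They proved this property for the linearization of their extension at $m$, and conjectured that it persists in the nonlinear regime. System (1.1) was introduced in [7] as a simpler realization of the same idea. It is the Z4 system [3] in harmonic gauge, with $Z=-C/2$ and damping parameters $(\kappa_1,\kappa_2)=(\kappa,\rho)$. This damping has been a standard tool of numerical relativity since [18], see also [17, 21]. The analysis in [7] is again linear, and it is stated there as an expectation that nonlinear terms do not spoil the damping of small violations.

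We solve the nonlinear problem near $m$ for every $\kappa>0$ and $-1<\rho<0$, without symmetry assumptions. For data of size $\varepsilon\ll1$, in the sense of (H2) below, the solution is global, it tends to $m$, and

$$\|C(t)\|_{L^2}\lesssim\varepsilon t^{-3/4},\qquad \|\partial C(t)\|_{L^2}\lesssim\varepsilon t^{-5/4}.$$

The precise statement is Theorem 5.1, and Example 5.2 shows that the first rate is sharp. This decay is not due to dispersion alone: for $\kappa=0$ the linearized constraints have constant energy.

We now describe the argument. The constraints solve a partially dissipative system. At low frequencies it behaves like a viscous fluid with sound speed $c=\sqrt{-\rho/(2+\rho)}<1$, so $C$ decays only like a heat kernel. This causes three difficulties.

First, $C$ is a linear source in the equation for $g$, and it is not integrable in time. Since $c<1$, it does not resonate with light, and we remove it by a normal form in the spirit of [20].

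Second, the field generated by $C$ acts back on $C$ at the critical rate, so that no loss is allowed. We use the Landau–Lifshitz identity to write this interaction as a space-time divergence. Its time component then enters only the dissipative equation, where the Green kernel gains a derivative. This gain is the cancellation found for balance laws by Bianchini, Hanouzet and Natalini [2].

Third, each Lorentz boost costs $t^{1/2}$ on a diffusion wave. Our energies therefore use only translations, rotations and scaling, as in [13].

The stability of Minkowski space for data satisfying the constraints is due to Christodoulou and Klainerman [5], and in harmonic gauge to Lindblad and Rodnianski [15]. Near the light cone we follow the scheme of [15], with the weight of [1] and the Lie derivatives of [16]. For $\kappa=0$, Keir [12] obtained global solutions for small data off the constraint surface, and Friedrich [6] showed that the nonlinear constraint equation can blow up when the metric is regarded as given. Damping with decaying or localized coefficients is a tool in the stability proofs of Hintz and Vasy [11] and of Hintz [8, 9, 10]. To our knowledge, neither global existence nor nonlinear decay of the constraints was known for (1.1) off the constraint surface, for any constant $\kappa>0$.

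Section 2 describes the structure of the equations. Sections 3 and 4 contain the linear estimates for the constraints and for the wave operator. The nonlinear problem is treated in Section 5.

Two restrictions should be kept in mind. The initial violation is assumed to be exponentially localized, although the metric is not. Also, the value $\rho=0$, which is the usual one in computations, is not covered. By Remark 2.3 it is the only other value for which the linearized constraints are damped, and we make no claim about it.

## 2. Basic structure of the damped Einstein equations

### 2.1. Notation and assumptions

We write $r=|x|$, $q=r-t$, $q_\pm=\max(\pm q,0)$, $\tau=t+r$ and $\partial=(\partial_t,\nabla)$. We set $h=g-m$ and $H=g^{-1}-m^{-1}$. The operators $\Box=-\partial_t^2+\Delta$ and $\Box_g=g^{ab}\partial_a\partial_b$ act on Cartesian components. The letter $\mu$ denotes small positive constants, and time integrals are always restricted to $s\ge1$. Our assumptions are the following.

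**(H1)** $\kappa>0$ and $\rho=-\lambda$, with $0<\lambda<1$.

**(H2)** An integer $N\ge30$ and numbers $0<\gamma\le\frac14$, $\sigma_0>0$ are fixed. The data are smooth, $h\to0$ at infinity, and for some $M\in\mathbb R$ the following quantity is finite at $t=1$:

$$\begin{aligned}\varepsilon=|M|&+\sum_{|\alpha|\le N}\Big\|\langle x\rangle^{\frac12+\gamma+|\alpha|}\nabla^\alpha\big(\nabla(h-2M\langle x\rangle^{-1}\mathrm{Id}),\,\partial_th\big)\Big\|_2\\&+\|e^{\sigma_0\langle x\rangle}C\|_{H^{N+1}}+\|e^{\sigma_0\langle x\rangle}\partial_tC\|_{H^N}.\end{aligned}$$

Here $\partial_tC$ is computed from (1.1). Sufficiently regular vacuum data of the type considered in [15] satisfy (H2), and so do their small smooth compactly supported perturbations.

Let $c=\sqrt{\lambda/(2-\lambda)}$, fix $c<c_0<c_1<c_2<1$, and set

$$B_t=\{r\le c_2t\},\qquad X_t=\{r\ge c_1t\}.$$

Let $\eta=\eta(r/t)$ be a smooth cutoff, supported in $B_t$ and equal to $1$ outside $X_t$.

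We put $L=\partial_t+\partial_r$ and $\ell=dq$. The symbol $\bar\partial$ stands for $L$ and the derivatives tangent to the spheres, so that $\partial_af=\ell_a\partial_rf+O(|\bar\partial f|)$. Finally, $\Pi$ is the projection of a tensor on the spheres.

### 2.2. The equation for the metric

Set $u=(u_0,u')=(\sqrt\lambda\,C_0,C_1,C_2,C_3)$. Every metric satisfies the identity, see [17],

$$R_{ab}=-\tfrac12\Box_gg_{ab}+D_{(a}C_{b)}+\tfrac12F_{ab},\qquad F_{ab}=2g^{cd}g^{ef}(\partial_eg_{ca}\partial_fg_{db}-\Gamma_{ace}\Gamma_{bdf}),$$

where $\Gamma_{ace}=\frac12(\partial_cg_{ae}+\partial_eg_{ac}-\partial_ag_{ce})$. Hence (1.1) reads

$$\Box_gh=F+T(h)u, \tag{2.1}$$

with a smooth matrix $T$. Let $F_2(\partial\phi,\partial\psi)$ be the bilinear form obtained from $F$ by replacing $g^{-1}$ with $m^{-1}$. Let $\mathcal C\phi$ be the linearization of (1.2), and write

$$[\phi]=|\bar\partial\phi|+|\mathcal C\phi|.$$

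The next lemma is the weak null structure of [15].

**Lemma 2.1.** *For symmetric tensors $\phi,\psi$,*

$$|\partial_r\phi_{LL}|\lesssim[\phi],\qquad |\phi^{ab}\partial_a\partial_b\psi-\phi_{LL}\partial_r^2\psi|\lesssim|\phi||\bar\partial\partial\psi|, \tag{2.2}$$

$$\big|F_2(\partial\phi,\partial\psi)_{ab}+\tfrac12\ell_a\ell_b\,\Pi\partial_r\phi:\Pi\partial_r\psi\big|\lesssim[\phi]|\partial\psi|+|\partial\phi|[\psi]. \tag{2.3}$$

*Proof.* With $p=\partial_r\phi$ we have $\mathcal C\phi=pL-\frac12(\operatorname{tr}p)\ell+O(|\bar\partial\phi|)$. Contraction with $L$ gives the first inequality. The second follows by using $\partial_a=\ell_a\partial_r+O(\bar\partial)$ twice.

For (2.3) we may replace $\partial\phi$ by $\ell\otimes p$, and modify $p$ by $O([\phi])$ so that $pL=\frac12(\operatorname{tr}p)\ell$. We do the same with $p'=\partial_r\psi$. Since $\ell$ is null, the first term of $F_2$ vanishes, and the second equals $-\frac12\ell_a\ell_b(p^{cd}p'_{cd}-\frac12\operatorname{tr}p\operatorname{tr}p')$. In a null frame $(L,\underline L,e_A)$ we have $p_{LL}=p_{LA}=\operatorname{tr}\Pi p=0$, so the bracket equals $\Pi p:\Pi p'$. □

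### 2.3. The equation for the constraints

Introduce the symmetric operator

$$Pu=A^a\partial_au=\big((2-\lambda)\partial_tu_0-\sqrt\lambda\operatorname{div}u',\ \ \partial_tu'-\sqrt\lambda\,\nabla u_0\big).$$

Its characteristic speeds are $0,0,\pm c$. In the next lemma $O(v)$ denotes an expression linear in $v$, whose coefficients are smooth functions of $(h,\partial h)$ in (2.4), and of $h$ alone in (2.6).

**Lemma 2.2.** *Every solution of (1.1) satisfies both*

$$-\Box_gu+\kappa Pu=O(h,\partial h)\partial u+O(\partial h)u \tag{2.4}$$

*and*

$$-\Box u+\kappa Pu=\partial_aQ^a+R, \tag{2.5}$$

*where*

$$\begin{aligned}Q&=\eta\,O(\partial h\,\partial h)+O(h)(u,\partial u)+O(\partial h)u,\\ R&=\partial\eta\,O(\partial h\,\partial h)+(1-\eta)\,O(\partial h)(u,\partial u,\partial h\,u).\end{aligned} \tag{2.6}$$

*Proof.* By (1.1), the Einstein tensor is

$$G_{ab}=D_{(a}C_{b)}-\tfrac12g_{ab}D^cC_c-\tfrac\kappa2\mathcal T_{ab},\qquad \mathcal T_{ab}=n_aC_b+n_bC_a-\lambda g_{ab}n^cC_c. \tag{2.7}$$

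The Bianchi identity gives $D^bD_bC_a+R_{ab}C^b-\kappa D^b\mathcal T_{ab}=0$. Its linear part is equivalent to $-\Box u+\kappa Pu=0$. Second derivatives of $g$ enter the coefficients only through $R_{ab}$ and

$$g^{bc}\partial_b\Gamma_{dca}=\tfrac12\Box_gg_{da}+\tfrac12(\partial_aC_d-\partial_dC_a)+O(\partial h\,\partial h).$$

We eliminate $R_{ab}$ and $\Box_gg$ by (1.1) and (2.1). Since $C=O(\partial h)$, we obtain (2.4).

Now let $\mathfrak G^{ab}=|\det g|\,G^{ab}$. The Landau–Lifshitz identity [14, §96] states that every metric satisfies $\partial_b(\mathfrak G^{ab}+\mathfrak t^{ab})=0$, where $\mathfrak t=O(\partial h\,\partial h)$. The Bianchi identity also gives $\partial_b\mathfrak G^{ab}=O(\partial h)G$. Therefore

$$\partial_b\mathfrak G^{ab}=-\partial_b(\eta\mathfrak t^{ab})+\mathfrak t^{ab}\partial_b\eta+(1-\eta)O(\partial h)G.$$

By (2.7), $\mathfrak G$ is its linear part in $u$ plus $O(h)(u,\partial u)+O(\partial h)u$. This proves (2.5). □

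*Remark* 2.3. For general $\rho$, the longitudinal modes $e^{st+i\xi\cdot x}$ of the linearized constraints satisfy

$$(s^2+|\xi|^2+\kappa(2+\rho)s)(s^2+|\xi|^2+\kappa s)=\kappa^2\rho|\xi|^2 .$$

For $\rho>0$ there is a positive root whenever $0<|\xi|<\kappa\sqrt\rho$. For $\rho<-1$ a root has $\operatorname{Re}s\to-\kappa(1+\rho)/2>0$ as $|\xi|\to\infty$. For $\rho=-1$, $s=\pm i|\xi|$ are roots. So the range $\rho>-1$ indicated in [7] has to be reduced to $-1<\rho\le0$. At $\rho=0$ the first order part has a Jordan block and cannot be symmetrized.

### 2.4. Commuted equations

From now on $Z$ denotes a translation $\partial_a$, a spatial rotation $\Omega$, or the scaling $S=t\partial_t+r\partial_r$. Rotations act as Lie derivatives, and the other fields act on components. We write $f_I=Z^If$, $f_{\le k}=(f_I)_{|I|\le k}$ and $|f|_k=|f_{\le k}|$. Set

$$N_0=N-8,\qquad N_1=\lfloor N/2\rfloor+1,\qquad U_k=(\beta^{|I|}u_I)_{|I|\le k}.$$

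In this subsection we suppose that $|h|_{N_1}+|\partial h|_{N_1}$ is small.

Translations and rotations commute with $\Box$ and $P$, while $(S+1)P=PS$ and $(S+1)\Box=\Box(S-1)$. Hence, for $k\le N$,

$$-\Theta\Box_gU_k+\kappa PU_k=f_k,\qquad -\Theta\Box U_k+\kappa PU_k=\partial_aQ^a_k+R_k. \tag{2.8}$$

Here $P$ acts on each block, and $\Theta=\mathrm{Id}+O(\beta)$ is a constant triangular matrix. We fix $\beta>0$ small enough for Section 3. The terms $Q_k,R_k$ are constant linear combinations of $Q_{\le k},R_{\le k}$. At most one factor in a product has order larger than $N/2$, so

$$\begin{aligned}|f_k|\lesssim{}&(|h|_{N_1}+|\partial h|_{N_1})|\partial U_k|+|\partial h|_{N_1}|U_k|+f_k^*,\\ f_k^*={}&|\partial h|_k|u|_{N_1}+|h|_k\big(|\partial u|_{N_1}+|\partial h|_{N_1}|u|_{N_1}\big).\end{aligned} \tag{2.9}$$

The fields $Z$ obey the Leibniz rule for contractions with $m$. Thus (2.1) gives, for $|I|\le k$,

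$$\Box_gh_I=T_IU_k+F_I. \tag{2.10}$$

The matrix $T_I$ is constant, and $F_I$ is a linear combination of the following terms, each of total order at most $|I|$:

(a) $F_2(\partial h_J,\partial h_K)$;

(b) $h_J^{ab}\partial_a\partial_bh_K$, with $|K|<|I|$;

(c) $O(|h_J||h_{J'}||\partial^2h_K|)$ with $|K|<|I|$, and $O(|h_J||\partial h_{J'}||\partial h_K|)$;

(d) $O(|h_J||u_K|)$.

## 3. The linear constraint system

### 3.1. Energy estimates

**Lemma 3.1.** *There are $\beta_0>0$ and $\sigma\in(0,\sigma_0)$ with the following property. Suppose that $|\Theta-\mathrm{Id}|+|H|+|\partial H|\le\beta_0$ and $-\Theta\Box_gU+\kappa PU=f$. Let $W=1$ or $W=e^{\sigma(\langle x\rangle-c_0t)}$. Then there is a functional $\mathcal E_W\approx\int W(|U|^2+|\partial U|^2)$ such that*

$$\mathcal E_W'+\mu\int\big(W|\partial U|^2+|W_t||U|^2\big)\lesssim\int W\big(|f|^2+|f||U|+|\partial H||\partial U||U|\big).$$

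*Proof.* Take first $\Theta=\mathrm{Id}$, $H=0$ and $W=1$. Multiplication by $U+K\,PU$ gives the energy density

$$U\cdot U_t+\tfrac\kappa2U\cdot A^0U+K\Big(\tfrac12U_t\cdot A^0U_t+\tfrac12\partial_jU\cdot A^0\partial_jU+U_t\cdot A^i\partial_iU\Big)$$

and the dissipation $|\nabla U|^2-|U_t|^2+K\kappa|PU|^2$. The identity

$$(\operatorname{div}u')^2-\partial_iu_j\partial_ju_i=\partial_i(u_i\operatorname{div}u'-u_j\partial_ju_i) \tag{3.1}$$

shows that $\|\operatorname{div}u'\|_2\le\|\nabla u'\|_2$. It follows that

$$\|(A^0)^{-1/2}A^i\partial_iU\|_2\le c\|(A^0)^{1/2}\nabla U\|_2,\qquad \|(A^0)^{-1}A^i\partial_iU\|_2^2\le\lambda\|\nabla U\|_2^2 .$$

We have $c,\lambda<1$ and $U_t=(A^0)^{-1}(PU-A^i\partial_iU)$. So, for a large fixed $K$, the energy is coercive and the dissipation controls $\|\partial U\|_2^2$.

With the exponential weight, the only new term without derivatives of $U$ is

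$$-\tfrac\kappa2\,\partial_aW\,U\cdot A^aU\ge\tfrac\kappa2\sigma(c_0-c)\,W\,U\cdot A^0U.$$

All other new terms, including those coming from (3.1), are $O(\sigma W(|\partial U|^2+|U||\partial U|))$. They are absorbed if $\sigma$ is small.

In the general case, for the multiplier $PU$ we write the equation as $-\Box_gU+\kappa PU=O(\beta_0|PU|+|f|)$. By symmetry of $A^a$, the term $H^{ab}\partial_a\partial_bU\cdot PU$ is the divergence of a field $O(\beta_0|\partial U|^2)$, up to $O(\beta_0|\partial U|^2)$. Likewise, $(\Theta\Box_g-\Box)U\cdot U$ is the divergence of a field $O(\beta_0|\partial U||U|)$, up to $O(\beta_0|\partial U|^2+|\partial H||\partial U||U|)$. It remains to choose $\beta_0$ small. □

### 3.2. The Green kernel at low frequencies

Consider $-\Theta\Box U+\kappa PU=\partial_aQ^a+R$. We introduce the conservative variable

$$y=\Theta U_t+\kappa A^0U-Q^0,$$

and obtain

$$y_t=\Theta\Delta U-\kappa A^i\partial_iU+\partial_iQ^i+R,\qquad \Theta U_t=y-\kappa A^0U+Q^0. \tag{3.2}$$

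The source $Q^0$ carries no derivative, but it enters only the dissipative equation. The following estimate is the analogue of [2, Theorem 4.2 and Remark 4.6].

**Lemma 3.2.** *For $|\xi|\le1$,*

$$|\hat y(t,\xi)|\lesssim e^{-\mu|\xi|^2(t-1)}|(\hat y,\hat U)(1,\xi)|+\int_1^te^{-\mu|\xi|^2(t-s)}\big(|\xi||\hat Q|+|\hat R|\big)\,ds.$$

*Proof.* For $H=0$, $f=0$ and $W=1$, the inequality of Lemma 3.1 involves only translation invariant quadratic forms. It therefore holds at each frequency. So the Green matrix of (3.2) is $O(e^{-\mu|\xi|^2t})$ for $|\xi|\le1$.

The pair $(0,e^{-\kappa\Theta^{-1}A^0t}\hat U_0)$ solves the homogeneous system up to an error $O(|\xi|e^{-\kappa t/2}|\hat U_0|)$. By Duhamel's formula, the block which maps $\hat U$ to $\hat y$ is $O(|\xi|e^{-\mu|\xi|^2t})$. This is the block which acts on $Q^0$. □

### 3.3. The normal form

For a solution of (3.2), set

$$d(t)=\|\partial U\|_2+\|Q\|_2+\|R\|_{\dot H^{-1}}+t^{-1}\|y\|_{\dot H^{-1}}.$$

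**Lemma 3.3.** *There are functions $\chi,\pi$, supported in $B_t$, such that*

$$\chi_t-\pi=e_1,\qquad \Delta\chi-\pi_t=\eta U+e_2,\qquad \|\nabla e_1\|_2+\|e_2\|_2\lesssim d,$$

$$\|(\pi,\nabla\chi,\chi/t)\|_2\lesssim\|y\|_{\dot H^{-1}},\qquad \|\partial(\pi,\nabla\chi)\|_2\lesssim\|U\|_2+d.$$

*Proof.* Let $v=(\kappa A^0)^{-1}y$ and $\mathcal B=(A^0)^{-1}A^i\partial_i$. By (3.2), $\|v-U\|_2\lesssim d$ and $v_t+\mathcal Bv=z$, where $\|z\|_{\dot H^{-1}}\lesssim d$. Since $c<1$, the operator $\mathcal A=\Delta-\mathcal B^2$ is elliptic. Put $\chi_*=\mathcal A^{-1}v$ and $\pi_*=-\mathcal B\chi_*$. Then

$$\partial_t\chi_*-\pi_*=\mathcal A^{-1}z,\qquad \Delta\chi_*-\partial_t\pi_*=v+\mathcal B\mathcal A^{-1}z.$$

Take $(\chi,\pi)=\eta(\chi_*,\pi_*)$. By Hardy's inequality, the terms of $\nabla e_1$, $e_2$ and $\nabla(\pi,\nabla\chi)$ in which $\eta$ is differentiated are $O(d)$ in $L^2$. The time derivative of $(\pi,\nabla\chi)$ is read off from the two equations. □

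## 4. Estimates for the wave operator

### 4.1. Inequalities without boosts

Let $w=w(q)$ be smooth, with $w(-\infty)=1$, $w'\approx\langle q\rangle^{-3/2}$ for $q\le0$, and $w'\approx\langle q\rangle^{2\gamma}$ for $q\ge0$.

**Lemma 4.1.** *Let $f$ vanish at spatial infinity. On $X_t$ we have*

$$\tau|\bar\partial f|\lesssim|f|_1+|q||\partial f|,\qquad \langle q\rangle|\partial^2f|\lesssim|\partial f|_1+\tau|\Box f|, \tag{4.1}$$

$$\tau|f|\lesssim\langle q\rangle^{1/2}w^{-1/2}\|w^{1/2}\partial f_{\le2}\|_2,\qquad \tau|\partial f|\lesssim\|\partial f_{\le3}\|_2. \tag{4.2}$$

*Moreover,*

$$\|w^{1/2}\langle q\rangle^{-1}f\|_{L^2(X_t)}\lesssim\|w^{1/2}\partial f\|_2, \tag{4.3}$$

$$\|\partial^2f\|_{L^2(r\le c_1t)}\lesssim\|\Box f\|_{L^2(B_t)}+t^{-1}\|\partial f_{\le1}\|_{L^2(B_t)}. \tag{4.4}$$

*Proof.* On $X_t$ we have $r\approx\tau$, and angular derivatives are $O(r^{-1}\Omega)$. The first inequality follows from $2S=\tau L-q(\partial_t-\partial_r)$. For the second we solve the relations

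$$tf_{tt}+rf_{tr}=O(|\partial f|_1),\quad tf_{tr}+rf_{rr}=O(|\partial f|_1),\quad f_{rr}-f_{tt}=\Box f+O(\tau^{-1}|\partial f|_1).$$

For (4.2) we use the Sobolev inequality on the sphere, combined with integration from $r=\infty$ in the first case, and with the Sobolev inequality on a unit radial interval in the second. For (4.3) we integrate by parts in $r$, using $\int_{c_1t}^rw\langle q\rangle^{-2}dr\lesssim w/\langle q\rangle$.

On $B_t$ we write $\partial_t=t^{-1}(S-x\cdot\nabla)$. This bounds $|\partial^2f|$ by $|\nabla^2f|+t^{-1}|\partial f|_1$, and it gives $|\Delta f|\le|\Box f|+c_2^2|\nabla^2f|+O(t^{-1}|\partial f|_1)$. Since $c_2<1$ and

$$\int\eta^2|\nabla^2f|^2=\int\eta^2|\Delta f|^2+O\Big(t^{-1}\int\eta|\nabla f||\nabla^2f|\Big),$$

we obtain (4.4). □

### 4.2. The weighted energy

Because of the error $e_1$ in Lemma 3.3, we need the energy estimate for one-forms $\Phi$ which are not closed. We denote by $\bar\Phi$ the $L$ and angular components.

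**Lemma 4.2.** *Let $0<\nu<\frac14$ and let $\varepsilon_1$ be small. Suppose that $|H|+t|\partial H|\lesssim\varepsilon_1$ on $B_t$, and that on $X_t$*

$$|H|+\langle q\rangle|\partial H|\lesssim\varepsilon_1t^\nu\tau^{-1}\langle q\rangle^{1/2},\qquad \langle q\rangle^{-1}|H_{LL}|+|\partial_rH_{LL}|+|\bar\partial H|\lesssim\varepsilon_1t^{-1}.$$

*Then*

$$\begin{aligned}\|w^{1/2}\Phi(t)\|_2+\Big(\int_1^t\!\!\int w'|\bar\Phi|^2\Big)^{1/2}\lesssim{}&t^{O(\varepsilon_1)}\|w^{1/2}\Phi(1)\|_2\\&+\int_1^t(t/s)^{O(\varepsilon_1)}\|w^{1/2}(g^{ab}\partial_a\Phi_b,\,d\Phi)\|_2\,ds.\end{aligned}$$

*Proof.* Let $\mathcal J^a=g^{ab}\Phi_b\Phi_0-\frac12\delta^a_0g^{bc}\Phi_b\Phi_c$. Then $-\mathcal J^0\approx|\Phi|^2$, and

$$\ell_a\mathcal J^a=\tfrac12|\bar\Phi|^2+O(|H_{LL}||\Phi|^2+|H||\bar\Phi||\Phi|),$$

$$|\partial_a\mathcal J^a|\lesssim(|g^{ab}\partial_a\Phi_b|+|d\Phi|)|\Phi|+(|\partial_rH_{LL}|+|\bar\partial H|)|\Phi|^2+|\partial H||\bar\Phi||\Phi|.$$

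We integrate $\partial_a(w\mathcal J^a)$. On $X_t$ we have $w'\lesssim w/\langle q\rangle$ and $w'|H|^2+w^2|\partial H|^2/w'\lesssim\varepsilon_1^2t^{2\nu-3/2}w$. On $B_t$ we have $w'\lesssim t^{-3/2}$. Hence the terms containing $H$ are bounded by $\frac14w'|\bar\Phi|^2+O(\varepsilon_1/t)\,w|\Phi|^2$. Gronwall's lemma concludes the proof. □

## 5. Decay estimates for the nonlinear problem

### 5.1. The continuity argument

Set $h^0=2M(1-\eta)r^{-1}\mathrm{Id}$ and $h^1=h-h^0$. For all $I$ and $j$ we have $|\partial^jh^0_I|\lesssim\varepsilon\tau^{-1-j}$. Both $\Box h_I^0$ and $\mathcal Ch^0_I$ vanish outside $B_t\cap X_t$. We choose

$$\delta=\frac\gamma{100},\qquad \nu=7\delta,\qquad \delta_k=\frac\delta2\Big(1+\frac kN\Big),\qquad p_{N_0}=-\frac14,\qquad p_k=\delta_k\ \ (k>N_0).$$

Let $y_k$ and $d_k$ be the quantities of Section 3 associated with $U_k$. Define

$$\begin{aligned}E_k&=\|w^{1/2}\partial h^1_{\le k}\|_2+\Big(\int_1^t\!\!\int w'|\bar\partial h^1_{\le k}|^2\Big)^{1/2},\\ Y_k&=\|\partial h_{\le k}\|_{L^2(B_t)}+t^{-1}\|h_{\le k}\|_{L^2(B_t)},\\ V_k&=\|y_k\|_{\dot H^{-1}}+t^{1/2}\|(U_k,\partial U_k)\|_2+\Big(\frac1t\int_1^ts^2\|\partial U_k\|_2^2\,ds\Big)^{1/2}.\end{aligned}$$

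Expressing time derivatives through (2.1) and (2.4), we see that these quantities are $O(\varepsilon)$ at $t=1$. By the local theory for quasilinear wave equations, applied to (2.1) and to the linear equation (2.4), they are continuous in time. The solution extends as long as they are finite and $h$ is small.

Let $\varepsilon_1=\Lambda\varepsilon$, where $\Lambda$ is large and $\varepsilon$ is so small that $\varepsilon_1^{3/2}\le\varepsilon$. We assume on some interval $[1,t_*]$ that

$$E_k\le\varepsilon_1t^{\delta_k}\ \ (k\le N),\qquad Y_{N_0}\le\varepsilon_1t^{-1/4},\qquad V_k\le\varepsilon_1t^{p_k}\ \ (N_0\le k\le N). \tag{5.1}$$

We shall prove the same bounds with $O(\varepsilon)$ in place of $\varepsilon_1$, the constants being independent of $\Lambda$.

By the Hardy and Sobolev inequalities, $Y_k\lesssim\varepsilon_1t^{p_k}$ for $N_0\le k\le N$, and $\|\partial h_{\le N}\|_2+\|h_{\le N}\|_6\lesssim\varepsilon_1t^\delta$. By (4.2), on $X_t$,

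$$|h|_{N-2}\lesssim\varepsilon_1t^\delta\tau^{-1}\langle q_-\rangle^{1/2},\qquad |\partial h|_{N-3}\lesssim\varepsilon_1t^\delta\tau^{-1}. \tag{5.2}$$

Together with the bound on $Y_{N_0}$, this gives $|h|_{N_0-2}+|\partial h|_{N_0-2}\lesssim\varepsilon_1$ everywhere. In particular Section 2.4 applies.

### 5.2. The constraints outside the sound cone

We apply Lemma 3.1 with the exponential weight. For $k=N_0-2$ we have $|f_k|\lesssim\varepsilon_1(|U_k|+|\partial U_k|)$, so that $\mathcal E_W\lesssim\varepsilon^2e^{-\mu t}$. Since $N_1+2\le N_0-2$, the function $W^{1/2}(|u|_{N_1}+|\partial u|_{N_1})$ decays exponentially in $L^3\cap L^\infty$. Therefore $\|W^{1/2}f^*_N\|_2\lesssim\varepsilon e^{-\mu t}$, and $\mathcal E_W\lesssim\varepsilon^2$ also for $k=N$. As $\langle x\rangle-c_0t\gtrsim\tau$ on $X_t$, we find

$$\|e^{\mu\tau}(U_N,\partial U_N)\|_{L^2(X_t)}+\sup_{X_t}e^{\mu\tau}|u|_{N-1}\lesssim\varepsilon. \tag{5.3}$$

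Consequently, on $X_t$ each nonlinear term with a factor $u_K$ or $\partial u_K$ is $O(\varepsilon_1^2e^{-\mu t})$ in $L^1\cap L^2$, even with a polynomial weight. We call such terms negligible and omit them.

### 5.3. The metric outside the sound cone

All estimates in this subsection are on $X_t$.

**5.3.1. Pointwise bounds.** For $k\le N-3$, (2.10) and (5.2) give

$$\tau|\Box h|_k\lesssim\varepsilon_1t^\delta\big(\langle q\rangle^{1/2}|\partial^2h|_k+|\partial h|_k\big)+\tau|u|_k.$$

Since $t^\delta\langle q\rangle^{1/2}\le\langle q\rangle+t^{2\delta}$, (4.1) yields

$$\langle q\rangle|\partial^2h|_k\lesssim t^{2\delta}|\partial h|_{k+1}+\tau|u|_k. \tag{5.4}$$

Consider the shell with radii $r$ and $r+\langle q\rangle/2$. There the $L^2$ norm of $\partial h_{\le N}$ is $O(\varepsilon_1t^\delta\langle q_+\rangle^{-1/2})$. The rescaled Sobolev inequality on the shell and (5.4) give

$$|\partial h|_{N-5}\lesssim\varepsilon_1t^{3\delta}\tau^{-1}\langle q\rangle^{-1/2}\langle q_+\rangle^{-1/2}.$$

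We insert this into (5.4), and then into the inequality obtained in the same way for $\partial h$, namely

$$\langle q\rangle|\partial^3h|_k\lesssim t^{2\delta}|\partial^2h|_{k+1}+\tau|\partial h|_k^3+\tau|u|_{k+1}.$$

The result is

$$|\partial^jh|_{N_0+1}\lesssim\varepsilon_1t^\nu\tau^{-1}\langle q\rangle^{-j}\langle q_-\rangle^{1/2},\qquad 0\le j\le3. \tag{5.5}$$

From (1.2) we have

$$|\mathcal Ch_I|\lesssim|u|_{|I|}+\sum_{|J|+|K|\le|I|}|h_J||\partial h_K|. \tag{5.6}$$

We claim that, for $|J|\le N_0$,

$$[h_J]\lesssim\varepsilon_1t^{-5/4},\quad |\bar\partial\partial h_J|\lesssim\varepsilon_1t^\nu\tau^{-2}\langle q\rangle^{-1/2},\quad |(h_J)_{LL}|\lesssim\varepsilon_1\big(t^{-1}+t^{-5/4}\langle q\rangle\big). \tag{5.7}$$

The first two bounds follow from (4.1), (5.5) and (5.6). For the third we integrate $|\partial_r(h^1_J)_{LL}|\lesssim[h^1_J]$ from $r=\infty$. By (4.1), (4.2), the Sobolev inequality on the sphere and Cauchy–Schwarz, $\int_t^\infty|\bar\partial h^1_J|\,dr\lesssim\varepsilon_1t^{\delta-1-\gamma}$. By (5.6), $\int_t^\infty|\mathcal Ch^1_J|\,dr\lesssim\varepsilon_1t^{-3/2}$. For $r<t$ we use the first bound in (5.7).

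**5.3.2. The angular components.** We next show that

$$|\Pi\partial_rh|\lesssim\varepsilon_1t^{-1},\qquad |\Pi\partial_rh_J|\lesssim\varepsilon_1t^{-1+O(\varepsilon_1)}\quad(|J|\le N_1). \tag{5.8}$$

By (5.5), it suffices to consider the region $|q|\le t^{1/8}$, $t\ge t_0$, where $t_0$ is a large constant. There we set

$$\Psi_J=\Pi(\partial_r-\partial_t)(rh_J)=2r\Pi\partial_rh_J+O(\varepsilon_1t^{-1/4}).$$

We have $r\Box f=L(\partial_r-\partial_t)(rf)+O(r^{-1}|f|_2)$. So (2.2), (5.5) and (5.7) give

$$(L+\tfrac12H_{LL}\partial_r)\Psi_I=r\Pi F_I+O(\varepsilon_1t^{-9/8}).$$

Since $\Pi\ell=0$, (2.3) shows that the terms (a) contribute $O(\varepsilon_1t^{-9/8})$. The same holds for (c) and (d). In (b) we use (2.2), the bound $|(h_J)_{LL}|\lesssim\varepsilon_1/t$, and $\partial_r^2h_K=(x^i/r)\partial_r(\partial_ih_K)$. Thus, for $k\le N_1$,

$$|(L+\tfrac12H_{LL}\partial_r)\Psi_{\le k}|\lesssim\varepsilon_1t^{-1}|\Psi_{\le k}|+\varepsilon_1t^{-9/8},$$

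and the first term on the right is absent for $k=0$. On the boundary of the region, $|\Psi_{\le k}|\lesssim\varepsilon_1$. Integration along the flow proves (5.8).

**5.3.3. Weighted $L^2$ bounds.** We substitute $h=h^0+h^1$ in each factor of (a)–(c). Products without $h^1$ are $O(\varepsilon^2\tau^{-4})$, and their norm in $L^2(w\,dx)$ is $O(\varepsilon^2t^{-3/2})$. In every other product we call *leading* a factor $h^1$ of highest order. Each remaining factor is either of type $h^0$ or of order at most $N/2$. It therefore satisfies (5.5), (5.7) and (5.8), and we still denote it by $h_J$ or $h_K$.

With this convention,

$$\tau|\Box h^1|_{N-1}\lesssim\varepsilon_1t^\nu\big(\langle q\rangle^{1/2}|\partial^2h^1|_{N-1}+|\partial h^1|_N+\langle q\rangle^{-1}|h^1|_N\big)+\varepsilon\tau^{-3}\langle q_-\rangle+\tau|u|_{N-1}.$$

Arguing as for (5.4) and using (4.3), we get

$$\|w^{1/2}\langle q\rangle\partial^2h^1_{\le N-1}\|_{L^2(X_t)}\lesssim\varepsilon_1t^{3\nu}. \tag{5.9}$$

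In the same way (5.6), (4.3) and $\langle q\rangle w'\lesssim w$ give $\|w'^{1/2}\mathcal Ch^1_{\le N}\|_{L^2(X_t)}\lesssim\varepsilon_1t^{2\nu-1}$. Hence

$$\mathcal G(t)=\|w'^{1/2}[h^1_{\le N}]\|_{L^2(X_t)}\quad\text{satisfies}\quad\int_1^t\mathcal G^2\lesssim\varepsilon_1^2t^{2\delta}.$$

We now estimate $F_I$, for $|I|\le k\le N$, in $L^2(X_t,w\,dx)$.

*Terms (a).* Let $h^1_K$ be leading. By (2.3), the term is bounded by

$$\big(|\Pi\partial_rh_J|+\varepsilon_1t^{-5/4}\big)|\partial h^1_K|+|\partial h_J|\,[h^1_K].$$

By (5.8), the first part has norm $O(\varepsilon_1t^{-1}E_k)$ if $|J|=0$, and $O(\varepsilon_1t^{-1+O(\varepsilon_1)}E_{k-1})$ otherwise. Both are $O(\varepsilon_1^2t^{\delta_k-1})$. The second part has norm $O(\varepsilon_1t^{\nu-3/4}\mathcal G)$, because $w|\partial h_J|^2\lesssim\varepsilon_1^2t^{2\nu-3/2}w'$.

*Terms (b), with $h^1_K$ leading.* By (2.2), (4.1) and (5.7), the term is bounded by

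$$\varepsilon_1t^{-1}|\partial h^1|_k+\varepsilon_1t^{-5/4}\langle q\rangle|\partial^2h^1|_{k-1}.$$

By (5.9), its norm is $O(\varepsilon_1^2t^{\delta_k-1})$.

*Terms (b), with $h^1_J$ leading.* The part $|h^1_J||\bar\partial\partial h_K|$ is $O(\varepsilon_1t^{\nu-3/2}\langle q\rangle^{-1}|h^1_J|)$, and (4.3) applies. For $f=(h^1_J)_{LL}$, Cauchy–Schwarz on each ray gives

$$|f|^2\lesssim\big(t^{-1-2\gamma}+t^{-2}\langle q\rangle^{5/2}\mathbf 1_{q<0}\big)\int_{c_1t}^\infty w'|\partial_rf|^2r^2dr.$$

We multiply by $wr^2|\partial^2h_K|^2\lesssim\varepsilon_1^2t^{2\nu}w\langle q\rangle^{-3}$ and integrate. Using (2.2) and $\gamma\le\frac14$, we find that $f\,\partial^2h_K$ has norm $O(\varepsilon_1t^{\nu-\gamma-1/2}\mathcal G)$.

*Terms (c).* These are bounded by $\varepsilon_1^2t^{2\nu-2}(\langle q\rangle|\partial^2h^1|_{N-1}+|\partial h^1|_N+\langle q\rangle^{-1}|h^1|_N)$. Their norm is $O(\varepsilon_1^2t^{-3/2})$.

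Since $\nu+\delta<\gamma$, we conclude that

$$\int_{t/2}^t\|w^{1/2}F_I\|_{L^2(X_s)}\,ds\lesssim\varepsilon_1^2t^{\delta_k},\qquad |I|\le k\le N. \tag{5.10}$$

### 5.4. Estimates in the interior

In this subsection norms of $h$ are taken on $B_t$. Let

$$Y_k'=\|\partial^2h_{\le k}\|_2+t^{-1}Y_k,\qquad Y_k''=\|\partial^3h_{\le k}\|_2+t^{-1}Y'_k.$$

At each order, the scale invariant Sobolev inequalities give $\|h\|_6\lesssim Y$, $\|\partial h\|_6\lesssim Y'$, and

$$\|h\|_\infty+\|\partial h\|_3\lesssim(YY')^{1/2},\qquad \|\partial h\|_\infty+\|\partial^2h\|_3\lesssim(Y'Y'')^{1/2}.$$

For $N_0\le k\le N-1$, we combine (4.4), (5.9) and (2.10) to obtain

$$Y_k'\lesssim\varepsilon_1t^{3\nu-1}+\|U_k\|_2+(Y_{N_0}Y'_{N_0})^{1/2}Y'_k+(Y_kY'_k)^{1/2}\big(Y'_{N_0}+\|U_{N_0}\|_2\big).$$

We already know that $Y'_k\lesssim\varepsilon_1t^\delta$, so $(Y_{N_0}Y'_{N_0})^{1/2}\lesssim\varepsilon_1$. Absorbing, first for $k=N_0$ and then for larger $k$, we get

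$$Y'_k\lesssim\varepsilon_1t^{p_k-1/2},\qquad N_0\le k\le N-1.$$

Every $f$ satisfies $t\frac d{dt}\|f\|_2^2=2\int f\cdot Sf+3\|f\|_2^2$. Hence the time average in $V_{N_0}$ gives

$$\|\partial u_{\le N_0-1}\|_2\lesssim\varepsilon_1t^{-5/4}. \tag{5.11}$$

Now we apply (4.4) to $\partial h_J$, using (5.5) on $B_t\cap X_t$. The terms $h\,\partial^3h$ and $\partial h\,\partial^2h$ are $O(\varepsilon_1Y''_{N_0-1})$ in $L^2$. The terms $\partial u$, $\partial h\,u$ and $(\partial h)^3$ are $O(\varepsilon_1t^{-5/4})$. So $Y''_{N_0-1}\lesssim\varepsilon_1t^{-5/4}$. Altogether, for $|J|\le N_1$,

$$\begin{gathered}\|h_J\|_\infty+\|\partial h_J\|_3\lesssim\varepsilon_1t^{-1/2},\qquad \|\partial h_J\|_\infty+\|\partial^2h_J\|_3+\|u_J\|_3\lesssim\varepsilon_1t^{-1},\\ \|u_J\|_{L^6\cap L^\infty}+\|\partial u_J\|_{L^2\cap L^3}\lesssim\varepsilon_1t^{-5/4}.\end{gathered} \tag{5.12}$$

The first of these bounds holds for all $|J|\le N_0$.

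In each product we place the factor of highest order in $L^6$ if it is an undifferentiated $h_J$, and in $L^2$ otherwise. We use (5.12) for the other factors, and the embedding $L^{6/5}\subset\dot H^{-1}$ for $R_k$. For $N_0\le k\le N$ and $|I|\le k$, this yields

$$\|F_I\|_{L^2(B_t)}+\|Q_k\|_2+\|R_k\|_{\dot H^{-1}}\lesssim\varepsilon_1^2t^{p_k-1},\qquad \|f_k^*\|_{L^{3/2}\cap L^2}\lesssim\varepsilon_1^2t^{p_k-5/4}. \tag{5.13}$$

For $k=N_0$ we also need

$$\|R_k\|_1\lesssim\varepsilon_1^2t^{-3/2},\qquad \|Q_k\|_{\dot H^{-1}}\lesssim\varepsilon_1^2t^{-3/4}+\varepsilon_1t^{1/4}\|\partial U_k\|_2. \tag{5.14}$$

The first bound holds since $\|R_k\|_1\lesssim t^{-1}Y_k^2$, up to negligible terms. In $Q_k$, the terms $\partial h\,\partial h$ and $\partial h\,u$ are $O(\varepsilon_1^2t^{-3/4})$ in $L^{6/5}$. The remaining terms have the form $\psi U_k$ or $\psi\,\partial U_k$, where $\psi=\eta Z^JO(h)$ satisfies

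$$\|\nabla\psi\|_2+t^{-1/2}\|\psi\|_3\lesssim\varepsilon_1t^{-1/4}.$$

We substitute $\kappa A^0U_k=y_k-\Theta\partial_tU_k+Q^0_k$, and estimate $\psi\,\partial U_k$ and $\psi Q_k^0$ in $L^{6/5}$. Finally,

$$\|\psi y_k\|_{\dot H^{-1}}\lesssim\|\nabla\psi\|_2\|y_k\|_{\dot H^{-1/2}}\lesssim\varepsilon_1^2t^{-3/4}.$$

The product estimate used here is dual to $\|\psi\varphi\|_{\dot H^{1/2}}\lesssim\|\nabla(\psi\varphi)\|_{3/2}\lesssim\|\nabla\psi\|_2\|\nabla\varphi\|_2$.

### 5.5. Decay of the constraints

Let $N_0\le k\le N$, and drop the index $k$. We first show that

$$\big\||\xi|^{-1}\hat y\big\|_{L^2(|\xi|\le1)}\lesssim\varepsilon t^p. \tag{5.15}$$

The data in Lemma 3.2 are $O(\varepsilon)$ in $L^1$, so they contribute $O(\varepsilon t^{-1/4})$. If $k>N_0$, the sources contribute at most $\int_1^t(\|Q\|_2+\|R\|_{\dot H^{-1}})\lesssim\varepsilon_1^2t^p$. If $k=N_0$, they contribute at most

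$$t^{-1/2}\int_1^{t/2}\|Q\|_{\dot H^{-1}}+\int_{t/2}^t\|Q\|_2+\int_1^t\langle t-s\rangle^{-1/4}\|R\|_1\lesssim\varepsilon_1^2t^{-1/4}. \tag{5.16}$$

Here we used (5.13), (5.14) and $\int_{t/2}^t\|\partial U\|_2\lesssim V(t)$. This proves (5.15).

Next we apply Lemma 3.1 with $W=1$. By (2.9), (5.12), (5.13) and $\|U\|_3^2\lesssim\|U\|_2\|\partial U\|_2$, the right-hand side is bounded by a multiple of

$$\varepsilon_1\|\partial U\|_2^2+\varepsilon_1t^{-1}\|U\|_2^2+\varepsilon_1^3t^{2p-2}.$$

With (5.1) and $\varepsilon_1^3\le\varepsilon^2$, this gives

$$\mathcal E'+\mu\|\partial U\|_2^2\lesssim\varepsilon^2t^{2p-2}. \tag{5.17}$$

We now split frequencies, in the spirit of [19]. We pair $\kappa A^0U=y-\Theta U_t+Q^0$ with $U$, and use $|\int U\cdot y|\lesssim\|\nabla U\|_2(\varepsilon t^p+\|y\|_2)$. It follows that

$$\mathcal E\lesssim\varepsilon t^p\|\partial U\|_2+\|\partial U\|_2^2+\varepsilon^2t^{2p-2}.$$

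So, for $t$ larger than a fixed constant,

$$(t^2\mathcal E)'+\tfrac\mu2t^2\|\partial U\|_2^2\lesssim\varepsilon^2t^{2p}.$$

For bounded $t$ we use (5.17) directly. Since $2p>-1$, integration bounds the last two terms of $V$. The high frequencies of $y$ are controlled by $\|y\|_2\lesssim\mathcal E^{1/2}+\|Q\|_2$. We have obtained

$$V_k+\int_{t/2}^td_k\lesssim\varepsilon t^{p_k},\qquad N_0\le k\le N. \tag{5.18}$$

### 5.6. Decay of the metric in the interior

Let $|J|\le N_0$, and let $\phi$ solve $\Box\phi=(1-\eta)\Box h_J$ with zero data. This source is supported in $X_t$, where we can use the boosts $\mathcal K_i=t\partial_i+x_i\partial_t$. Indeed, $r\partial_t+t\partial_r=S+q(\partial_t-\partial_r)$ implies $|\mathcal K_if|\lesssim|f|_1+|q||\partial f|$ on $X_t$. For $\mathcal Z\in\{1,S,\mathcal K_i\}$, (5.3) and (5.5) give

$$|\Box\mathcal Z\phi|\lesssim\varepsilon t^{2\nu}\tau^{-2}\langle q\rangle^{-2}\langle q_-\rangle,\qquad \|\Box\mathcal Z\phi\|_{6/5}\lesssim\varepsilon t^{2\nu-1/3}.$$

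The data of $\mathcal Z\phi$ are $(0,O(\varepsilon\langle x\rangle^{-3}))$. The energy estimate in $L^2\times\dot H^{-1}$ therefore yields $\|\mathcal Z\phi\|_2\lesssim\varepsilon t^{2/3+2\nu}$. On $B_t$ we have $t|\partial\phi|\lesssim|S\phi|+\sum|\mathcal K_i\phi|$. Hence

$$\|(\partial\phi,\phi/t)\|_{L^2(B_t)}\lesssim\varepsilon t^{2\nu-1/3}\le\varepsilon t^{-1/4}.$$

Let $(\chi,\pi)$ be given by Lemma 3.3 for $U_{N_0}$, and set

$$\psi=h_J-\phi-T_J\chi,\qquad \psi'=\partial_t(h_J-\phi)-T_J\pi.$$

The linear source cancels, and

$$\psi_t-\psi'=-T_Je_1,\qquad \Delta\psi-\psi'_t=\eta(F_J-H^{ab}\partial_a\partial_bh_J)-T_Je_2.$$

At time $s$ both right-hand sides are supported in $B_s$. By Huygens' principle, the solution on $B_t$ depends only on the sources at times $s\ge\theta t$, where $\theta=(1-c_2)/(1+c_2)$, and on the data in $r\ge(1-c_2)t-1$. After a cutoff, these data are $O(\varepsilon t^{-1/2})$ in $\dot H^1\times L^2$. By Section 5.4, the nonlinear source is $O(\varepsilon_1^2s^{-5/4})$ in $L^2$. The energy and Hardy inequalities give

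$$\|(\nabla\psi,\psi',\psi/t)\|_{L^2(B_t)}\lesssim\varepsilon t^{-1/2}+\int_{\theta t}^t\big(d_{N_0}+\varepsilon_1^2s^{-5/4}\big)ds\lesssim\varepsilon t^{-1/4}.$$

By Lemma 3.3 and (5.18), $(\nabla\chi,\pi,\chi/t)$ obeys the same bound. Therefore

$$Y_{N_0}\lesssim\varepsilon t^{-1/4}. \tag{5.19}$$

### 5.7. The energy of the metric

Let $|I|\le k\le N$ and $k'=\max(k,N_0)$, so that $p_{k'}\le\delta_k$. Take $(\chi,\pi)$ for $U_{k'}$, and set

$$\Xi=(\pi,\nabla\chi),\qquad \Phi=dh^1_I-T_I\Xi.$$

Then $|d\Phi|\lesssim|\nabla e_1|$, and

$$g^{ab}\partial_a\Phi_b=F_I-\Box_gh^0_I+T_I\big((1-\eta)U_{k'}-e_2-H^{ab}\partial_a\Xi_b\big).$$

We estimate these terms in $L^2(w\,dx)$, noting that $w\approx1$ on $B_t$. The term $F_I$ is controlled by (5.10) and (5.13). The terms $\Box_gh^0_I$ and $(1-\eta)U_{k'}$ are $O(\varepsilon t^{-3/2})$. By Lemma 3.3 and (5.12), the other terms are $O(d_{k'}+\varepsilon t^{p_{k'}-1})$. Thus

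$$\int_{t/2}^t\|w^{1/2}(g^{ab}\partial_a\Phi_b,\,d\Phi)\|_2\,ds\lesssim\varepsilon t^{\delta_k}.$$

Since $H=-h+O(|h|^2)$, the hypotheses of Lemma 4.2 follow from (5.5), (5.7) and (5.12). We apply that lemma and sum over dyadic intervals, with the exponent $O(\varepsilon_1)$ smaller than $\delta/4$. Finally, $\|\Xi\|_2\lesssim\varepsilon t^{\delta_k}$, and $w'\lesssim t^{-3/2}$ on the support of $\Xi$. It follows that

$$E_k\lesssim\varepsilon t^{\delta_k},\qquad k\le N. \tag{5.20}$$

For $\Lambda$ large, (5.18)–(5.20) strictly improve (5.1). So the solution is global, and all the above estimates hold for $t\ge1$. We collect them in our main result.

**Theorem 5.1.** *Assume (H1), fix $N,\gamma,\sigma_0$ as in (H2), and let $c<c_1<1$ and $\delta=\gamma/100$. There is $\varepsilon_0>0$ such that, for all data satisfying (H2) with $\varepsilon\le\varepsilon_0$, system (1.1) has a unique global smooth solution. The following estimates hold for $t\ge1$.*

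**Metric estimates:**

$$\|w^{1/2}\partial Z^I(g-m-h^0)\|_2\lesssim\varepsilon t^\delta\ \ (|I|\le N),\qquad |g-m|\lesssim\varepsilon t^{\delta-1/2},\qquad |\partial g|\lesssim\varepsilon t^{7\delta-1}.$$

**Constraint estimates:**

$$\|Z^IC\|_2\lesssim\varepsilon t^{-3/4},\qquad \|\partial Z^IC\|_2\lesssim\varepsilon t^{-5/4}\qquad(|I|\le N-9),$$

$$\|C\|_{H^{N+1}}+\|\partial_tC\|_{H^N}\lesssim\varepsilon t^{\delta-1/2},\qquad |C|\lesssim\varepsilon e^{-\mu(t+r)}\ \ \text{for }r\ge c_1t.$$

*In particular, by (1.1), $\|R_{ab}(t)\|_2\lesssim\varepsilon t^{-3/4}$.*

*Example* 5.2. **A truncated Schwarzschild metric.** Let $g_M$ be the Schwarzschild metric of small mass $M\ne0$ in harmonic coordinates. Let $\zeta(r)$ be a smooth function, vanishing for $r\le1$ and equal to $1$ for $r\ge2$. The data $h=\zeta(g_M-m)$, $\partial_th=0$ satisfy (H2) with $\varepsilon\approx|M|$. Up to compactly supported terms $O(M^2)$, at $t=1$ we have $C=0$ and $\partial_tC_0=-4M\Delta(\zeta/r)$. So the first component of the conservative variable $y$ of (2.5) has integral $16\pi\sqrt\lambda M+O(M^2)$.

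Let $(y^*,u^*)$ solve the homogeneous system (3.2) with the same data. For $|\xi|\le1$ we have $|\hat u^*|\lesssim|M|$. The equation $\hat u^*_{tt}+\kappa A^0\hat u^*_t=O(|\xi||M|)$ then gives $|\hat u^*_t|\lesssim|M|(|\xi|+e^{-\kappa t})$. Hence $v^*=(\kappa A^0)^{-1}y^*$ satisfies

$$A^0\hat v^*_t+iA^j\xi_j\hat v^*=O\big(|M|(|\xi|^2+|\xi|e^{-\kappa t})\big).$$

By symmetry of $A^a$, we get $|\hat y^*|\gtrsim|M|$ for $|\xi|\le\mu t^{-1/2}$. By (5.16), the $L^2$ norm of $\hat y-\hat y^*$ on this ball is $O(M^2t^{-3/4})$. By (5.11) and (5.13), $\|y-\kappa A^0u\|_2\lesssim|M|t^{-5/4}$. We conclude that

$$\|C(t)\|_2\gtrsim|M|\,t^{-3/4}\qquad\text{for large }t.$$

So the rate $t^{-3/4}$ in Theorem 5.1 cannot be improved, whatever the size of $\kappa$.

## References

[1] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, *Invent. Math.* 145 (2001), 597–618.

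[2] S. Bianchini, B. Hanouzet, R. Natalini, Asymptotic behavior of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, *Comm. Pure Appl. Math.* 60 (2007), 1559–1622.

[3] C. Bona, T. Ledvinka, C. Palenzuela, M. Žáček, General-covariant evolution formalism for numerical relativity, *Phys. Rev. D* 67 (2003), 104005.

[4] O. Brodbeck, S. Frittelli, P. Hübner, O. A. Reula, Einstein's equations with asymptotically stable constraint propagation, *J. Math. Phys.* 40 (1999), 909–923.

[5] D. Christodoulou, S. Klainerman, *The global nonlinear stability of the Minkowski space*, Princeton University Press, 1993.

[6] H. Friedrich, On the non-linearity of the subsidiary systems, arXiv:gr-qc/0504129.

[7] C. Gundlach, G. Calabrese, I. Hinder, J. M. Martín-García, Constraint damping in the Z4 formulation and harmonic gauge, *Class. Quantum Grav.* 22 (2005), 3767.

[8] P. Hintz, Exterior stability of Minkowski space in generalized harmonic gauge, arXiv:2302.13804.

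[9] P. Hintz, Constraint damping on subextremal Kerr spacetimes, arXiv:2606.27658.

[10] P. Hintz, Nonlinear stability of subextremal Kerr black holes, arXiv:2606.28253.

[11] P. Hintz, A. Vasy, Stability of Minkowski space and polyhomogeneity of the metric, arXiv:1711.00195.

[12] J. Keir, The weak null condition and global existence using the p-weighted energy method, arXiv:1808.09982.

[13] S. Klainerman, T. C. Sideris, On almost global existence for nonrelativistic wave equations in 3D, *Comm. Pure Appl. Math.* 49 (1996), 307–321.

[14] L. D. Landau, E. M. Lifshitz, *The classical theory of fields*, 4th ed., Pergamon, 1975.

[15] H. Lindblad, I. Rodnianski, The global stability of Minkowski space-time in harmonic gauge, *Ann. of Math.* 171 (2010), 1401–1477.

[16] H. Lindblad, M. Taylor, Global stability of Minkowski space for the Einstein–Vlasov system in the harmonic gauge, *Arch. Ration. Mech. Anal.* 235 (2020), 517–633.

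[17] L. Lindblom, M. A. Scheel, L. E. Kidder, R. Owen, O. Rinne, A new generalized harmonic evolution system, *Class. Quantum Grav.* 23 (2006), S447.

[18] F. Pretorius, Evolution of binary black-hole spacetimes, *Phys. Rev. Lett.* 95 (2005), 121101.

[19] M. E. Schonbek, $L^2$ decay for weak solutions of the Navier–Stokes equations, *Arch. Rational Mech. Anal.* 88 (1985), 209–222.

[20] J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985), 685–696.

[21] A. Weyhausen, S. Bernuzzi, D. Hilditch, Constraint damping for the Z4c formulation of general relativity, *Phys. Rev. D* 85 (2012), 024038.
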